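# The characteristic Cauchy problem with free Vlasov data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Einstein–Vlasov equations for massive particles, in all space-time dimensions $n+1\ge4$, near the whole of two transverse null hypersurfaces, with no compatibility conditions on the distribution function at their intersection. The metric is smooth away from the intersection and $C^{1,1}$ up to it, which is optimal.

## 1. Introduction

An existence theorem for the Einstein equations with data on two null hypersurfaces $N_1$ and $N_2$, meeting transversally along $S$, should say

1. which data can be prescribed freely,
2. how far along $N_1\cup N_2$ the solution extends, and
3. how regular the solution is.

The purpose of this paper is to answer these questions for collisionless particles of mass $m>0$.

In vacuum the answers are known. Rendall [1] constructed smooth solutions near $S$. Chruściel and Paetz [2], building on [3], showed that all components of the metric can be prescribed, subject to the Raychaudhuri equation and two conditions at $S$. Luk [4] extended Rendall's solutions to a neighbourhood of the whole initial surface. His theorem has been generalised to other topologies and some matter models [5], and to higher dimensions [6, 7].

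The scheme of [2] was designed for Vlasov matter, whose energy-momentum tensor involves every component of the metric. With matter, its conclusion is conditional on the well-posedness of the matter equations. Here there is an obstruction. At $S$, every derivative in the Vlasov equation is already known from the data, so the equation restricts the data, and so does each of its derivatives. A smooth solution therefore requires infinitely many compatibility conditions.

To our knowledge, earlier results without symmetry either assume these conditions or restrict the data in other ways. Tadmon [8] works locally in time, under integral conditions on the distribution function. Dossa and Patenou [9] prove existence near $S$ when the distribution function vanishes near $S$. Choquet-Bruhat and Chruściel [10] assume that it vanishes near the vertex of a light-cone. The closest result is due to Shen, Song and Wan [11, Section 1.3]. They give the analogue of Luk's theorem for $m\ge0$ in four dimensions, with $S$ a sphere, for data which satisfy the compatibility conditions.

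We show in Theorem 5.1 that, for $m>0$, none of these conditions is needed. The distribution functions on $N_1$ and $N_2$ need not even agree on $S$. A solution exists near all of $N_1\cup N_2$, for any $S$, and is geometrically unique in its regularity class. The distribution function may jump across the geodesics that issue from $S$, but the metric is smooth away from $S$.

The difficulty is that the position of the jump depends on the unknown metric, and that the particles next to it pass arbitrarily close to $S$, where the metric is not smooth. We label the particles by their mean velocity since entry, which fixes the position of the jump. An integration by parts in this label then gives an estimate without loss of derivatives.

Section 2 recalls the scheme of [2], and Section 3 contains the estimates just mentioned. Sections 4 and 5 follow Rendall's strategy of solving to infinite order and then removing the error, with Taylor expansions at $S$ replaced by expansions in polar coordinates. Section 6 shows that the regularity is optimal and determines when the solution is smooth. An appendix treats one transport equation. Massless particles and light-cones are not considered.

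## 2. The Chruściel–Paetz scheme

### 2.1. The data

Let $S$ be a manifold of dimension $n-1\ge2$, without boundary and not necessarily compact. Let $\mathcal M=[0,\infty)^2\times S$, with coordinates $(x^1,x^2,x^A)=(u,v,y)$. Put $N_1=\{u=0\}$, $N_2=\{v=0\}$ and $N=N_1\cup N_2$, and identify $S$ with $N_1\cap N_2$. The signature is $(-,+,\dots,+)$.

The Einstein–Vlasov equations require a function $f$ on the future mass shell $\{g(p,p)=-m^2\}$ to be constant along geodesics, and

$$R_{\mu\nu}=\Theta_{\mu\nu}:=T_{\mu\nu}-\frac{\operatorname{tr}T}{n-1}\,g_{\mu\nu},\qquad T_{\mu\nu}=8\pi\int f\,p_\mu p_\nu\,d\mu(p),\tag{2.1}$$

where $d\mu$ is the induced measure on the shell. The data are:

- a Lorentzian metric $\bar g_{\mu\nu}$ along $N$, continuous on $N$ and smooth on each $N_a$, with $\bar g_{12}<0$, with $\bar g_{22}=\bar g_{2A}=0$ on $N_1$, and with $\bar g_{11}=\bar g_{1A}=0$ on $N_2$;
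- smooth functions $\kappa_a$ on $N_a$;
- smooth functions $\bar f_a\ge0$ on the future mass shell of $\bar g$ over $N_a$, with supports that are compact over compact subsets of $N_a$.

The data determine tensors $\bar T$ and $\bar\Theta$ on each $N_a$. With $\tau$ and $\sigma$ the expansion and shear of $\partial_2$, we require the Raychaudhuri equation

$$-\partial_2\tau+\kappa_1\tau-|\sigma|^2-\frac{\tau^2}{n-1}=\bar T_{22}\quad\text{on }N_1,\tag{2.2}$$

and the condition

$$\partial_1\bar g_{22}=2(\partial_2\bar g_{12}-\kappa_1\bar g_{12})\quad\text{on }S.\tag{2.3}$$

Both are also imposed with $1\leftrightarrow2$. No relation between $\bar f_1$ and $\bar f_2$ is assumed.

If the expansions have no zeros, the $\bar f_a$ are entirely free. Indeed, (2.2) then determines $\kappa_a$, and (2.3) only fixes $\partial_1\bar g_{22}$ and $\partial_2\bar g_{11}$ on $S$, which do not affect $\kappa_a|_S$.

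We write $\check g(u,v,y)=\bar g(0,v,y)+\bar g(u,0,y)-\bar g(0,0,y)$. This is a smooth extension of $\bar g$.

### 2.2. The gauge

Let $\hat D$ be the connection of $\hat g=2\,du\,dv+\hat g_{AB}(y)\,dy^Ady^B$, with $\hat g_{AB}$ Riemannian. Given a vector field $\mathring W$, set

$$H^\lambda=g^{\alpha\beta}(\Gamma^\lambda_{\alpha\beta}-\hat\Gamma^\lambda_{\alpha\beta})-\mathring W^\lambda,\qquad R^{(H)}_{\alpha\beta}=R_{\alpha\beta}-g_{\lambda(\alpha}\hat D_{\beta)}H^\lambda .$$

In any coordinates,

$$R^{(H)}=-\tfrac12g^{\mu\nu}\partial_\mu\partial_\nu g+Q(x,g,\partial g),$$

where $Q$ is a polynomial of degree two in $\partial g$.

We use the following result of [2, Section 3.1]. The data determine, up to the choice of an extension off $N$, a smooth vector field $\mathring W$ with two properties. First, $H=0$ on $S$ for every $C^1$ metric equal to $\bar g$ on $N$. Second, every smooth metric equal to $\bar g$ on an open part of $N_1$ satisfies there

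$$\begin{aligned}
&\Gamma^2_{22}-\kappa_1=-\tfrac12\bar g_{12}H^1,\qquad R_{22}-\bar\Theta_{22}=-\tfrac12\bar g_{12}\tau H^1,\\
&R_{2A}-\bar\Theta_{2A}=-\tfrac12(\partial_2+\tau)(\bar g_{AB}H^B)&&\text{if }H^1\equiv0,\\
&\bar g^{AB}(R_{AB}-\bar\Theta_{AB})=2(\partial_2+\kappa_1+\tau)H^2&&\text{if }H^1\equiv H^A\equiv0,
\end{aligned}\tag{2.4}$$

and similarly on $N_2$. The construction integrates ODEs along each $N_a$ separately, from initial values fixed by $H|_S=0$. It does not require $\bar T$ to be continuous at $S$. We fix such a $\mathring W$.

**Lemma 2.1.** *Let $g=\bar g$ on $N_1$. Let $K=\partial_ug|_{N_1}$ be smooth on an open union of initial segments of generators, with $K=\partial_u\check g$ on $S$. Suppose that on this set either $R^{(H)}=\bar\Theta$, or else $R_{\mu\nu}=\bar\Theta_{\mu\nu}$ and $\Gamma^2_{22}=\kappa_1$. Then $H=0$ and $\Gamma^2_{22}=\kappa_1$ there.*

*Proof.* In the first case, the three curvature expressions in (2.4) are successively equal to $\bar g_{12}\partial_2H^1$, $\frac12\bar g_{AB}\partial_2H^B$ and $0$. This gives homogeneous linear ODEs for $H^1$, $H^A$ and $H^2$, with zero initial values. In the second case $H^1=0$ at once, and the other two lines are again such ODEs. ∎

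Since $g^{11}=g^{1A}=0$ on $N_1$, the equation $R^{(H)}=\bar\Theta$ is an ODE for $K$ along the generators. It is quadratic in $K$, but its solutions do not blow up.

**Lemma 2.2.** *The solution with $K=\partial_u\check g$ on $S$ exists and is smooth on all of $N_1$.*

The proof is in the appendix.

## 3. The energy-momentum tensor of a given metric

### 3.1. Admissible metrics and lenses

Set $t=u+v$ and $\theta=(v-u)/t$. Let $\mathcal A$ be the space of functions, defined near $N$ or near a part of it, which are smooth in $(t,\theta,y)$ up to $t=0$ and $\theta=\pm1$. The Taylor series in $t$ of such a function is a sum of terms homogeneous in $(u,v)$. The derivatives $\partial_u$ and $\partial_v$ map $t^j\mathcal A$ into $t^{j-1}\mathcal A$, and $\partial_A$ preserves $t^j\mathcal A$.

An element of $\mathcal A$ is *sectorial* if all its homogeneous terms are polynomials in $(u,v)$ on each of the sectors $\{u\le\delta v\}$ and $\{v\le\delta u\}$, for some $\delta>0$ locally uniform in $y$. By Borel's lemma, this means that it coincides on each sector with a smooth function of $(u,v,y)$.

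A function is *flat* if it is smooth and vanishes on $N$ with all its derivatives. Equivalently, it lies in $\mathcal A$ and vanishes to infinite order at $t=0$ and at $\theta=\pm1$.

A metric $g$ is *admissible* if $g=\bar g$ on $N$ and $g-\check g$ is a sectorial element of $t^2\mathcal A$. Such a metric is $C^{1,1}$, it is smooth off $S$, and $g,\partial g,\partial^2g\in\mathcal A$. These notions are invariant under smooth changes of coordinates that preserve $N_1$ and $N_2$.

To localise, fix $t_*>0$ and a chart of $S$ containing the ball $|y|\le1$. For admissible $g$ we have $g^{uu},g^{uA}=O(u)$ and $g^{vv},g^{vA}=O(v)$, and $g^{uv}<0$ near $N$. Replace $(u,v)$ by $(ue^{\Lambda v},ve^{\Lambda u})$. The new $g^{uu}$ is $e^{2\Lambda v}(g^{uu}+2\Lambda ug^{uv}+\Lambda^2u^2g^{vv})$. Hence, for large $\Lambda$, the new coordinates satisfy

$$g^{uu}\le-cu,\quad g^{vv}\le-cv,\quad g^{uv}\le-c,\quad |g^{uA}|\le Cu,\quad|g^{vA}|\le Cv\tag{3.1}$$

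near $N\cap\{t\le t_*,\ |y|\le1\}$. We use such coordinates in this section and in Section 5, with $\Lambda$ chosen for the metrics at hand.

With $\ell(y)=(1-|y|^2)_+^2$, define the *lens*

$$\Omega=\{u,v>0,\ t<t_*,\ \min(u,v)<\epsilon\ell(y)\}.$$

Since $|d\ell|^2\le16\ell$, on $\{u=\epsilon\ell\}$ the squared norm of $d(u-\epsilon\ell)$ is at most $-cu+C\epsilon u$. For small $\epsilon$ the future boundary of $\Omega$ is therefore spacelike, and past-directed causal curves stay in $\Omega$ until they reach $N$. We also assume $\epsilon t_*\le1$, so that $uv\le1$.

For $\lambda\ge1$ set

$$\|\psi\|_{k,\lambda}=\sum_{|\alpha|\le k}\|(uv)^{-\lambda}\partial^\alpha\psi\|_{L^2(\Omega)} .$$

Flat functions satisfy

$$\|t^{-i}\psi\|_{0,\lambda}\le\|\partial_u^i\psi\|_{0,\lambda},\qquad \sup_\Omega|\partial^i\psi|\le C\|\psi\|_{i+n+1,\lambda},\tag{3.2}$$

with $C$ independent of $\epsilon$ and $\lambda$. The first is Hardy's inequality in $u$. The second is Sobolev's inequality for the extension of $\psi$ by zero to $\{t<t_*,\ \min(u,v)<\epsilon\ell\}\subset\mathbb R^{n+1}$. This set contains, with each of its points, the cone $\Delta u,\Delta v\le-|\Delta y|$.

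### 3.2. The mean velocity as a label

Let $g$ be admissible, and let $\mathcal Z$ be the part of the mass shell formed by the geodesics issuing from $S$. Over a lens, the Vlasov equation and the data determine $f$ off $\mathcal Z$, and $f$ is smooth there. We call the resulting source $\Theta[g]$.

Split $\Theta[g]=\Theta_1+\Theta_2$ according to the hypersurface through which the particles enter. By symmetry it suffices to study $\Theta_1$. Throughout, $\epsilon$ is small in terms of the data and of the $C^{1,1}$ bounds on the metrics and their inverses.

Write $X=(v,y)$ and parameterise geodesics by $u$, with velocity $\xi=dX/du$. Then $d\xi/du=F(x,\xi)$, where $F$ is a polynomial in $\xi$ whose coefficients are Christoffel symbols. Thus $F$ and $\partial_xF$ belong to $\mathcal A$.

Let $B_\rho=\{\xi:\xi^v\ge1/\rho,\ |\xi|\le\rho\}$. By (3.1), $du$ and $dv$ are causal. So, for some $\rho\ge1$, the velocities in the relevant part of the support of $\bar f_1$ lie in $B_\rho$.

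As long as such a particle has $\xi\in B_{2\rho}$, it has $v\ge u/2\rho$. Inside $\Omega$ this gives $u\le2\rho\epsilon$, so $\xi$ changes only by $O(\epsilon)$. Hence $\xi$ stays in $B_{3\rho/2}$, and $\Theta_1=0$ for $v<2u/3\rho$. Note also that any curve with velocity in $B_{3\rho}$, followed backwards, stays in $\Omega$ until it reaches $N$.

Fix $x=(u,X)\in\Omega$ and $\eta\in B_{2\rho}$ with $v-u\eta^v>0$. We look for the geodesic from $(0,X-u\eta)$ to $x$ in the form

$$\gamma(s)=\big(su,\ X-(1-s)u\eta+u^2b(s)\big),\qquad \xi(s)=\eta+u\dot b(s),\qquad 0\le s\le1.\tag{3.3}$$

Here $b$ lies in the space $\mathcal B$ of $C^1$ functions with $b(0)=b(1)=0$, with norm $\|b\|=\sup|\dot b|$. Let $\mathcal G:L^1\to\mathcal B$ be the inverse of $d^2/ds^2$. The geodesic equation reads

$$b=\mathcal G\,F(\gamma,\xi).\tag{3.4}$$

Since $F$ is Lipschitz, the right-hand side is a contraction, with constant $O(u)$, on the ball $\|b\|\le\sup|F|+1$. The solution has bounded $\partial_\eta b$, so $\eta\mapsto\xi(1)$ is a change of variables. Every particle at $x$ which entered through $N_1\setminus S$ arises in this way, with $\eta$ its mean velocity.

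We use two overlapping zones, with a label $\zeta$ in each.

- **Zone I:** $v\ge3\rho u$. The condition $v-u\eta^v>0$ is automatic, and we take $\zeta=\eta$.
- **Zone II:** $u/2\rho\le v\le4\rho u$. We put $\eta^v=v/u-\beta$ and $\zeta=(\beta,\eta^A)$. The condition becomes $\beta>0$, whatever $x$ and $g$ are.

The following property is the reason for this choice.

> $(*)$ Let $a(x,\xi)$ belong to $\mathcal A$ and be smooth in $\xi$. Then $a(\gamma(s),\xi(s))$ is a smooth function of $(t,\theta,y,b)$, all of whose derivatives are bounded uniformly in $s$ and $\zeta$.

To prove it, we must bound the derivatives of the coordinates $t(s),\theta(s),y(s)$ of $\gamma(s)$, and of $\xi(s)$. Only $\theta(s)$ needs an argument. In zone I we have $t(s)\ge ct$, and the claim is clear. In zone II,

$$u(s)=su,\qquad v(s)=sv+(1-s)u\beta+u^2b^v(s),\qquad |b(s)|\le s\|b\|.\tag{3.5}$$

All derivatives of $u(s)/t$ and $v(s)/t$ with respect to $(t,\theta,y,b)$ are therefore $O(s+\beta)$. Since $v(s)\ge v(0)=u\beta$, we also have $t(s)/t\ge c(s+\beta)$. The bounds for $\theta(s)$ follow.

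At fixed $x$ and $b$, the derivative $\partial_\zeta F(\gamma,\xi)$ is a combination of $u\,\partial_xF$ and $\partial_\xi F$, so $(*)$ applies to it as well. Differentiating (3.4), we find that *$b$ and $\partial_\zeta b$ have bounded derivatives of all orders in $(t,\theta,y)$, uniformly in $\zeta$.* No bound is claimed, or needed, for $\partial_\beta^2b$.

We now have

$$\Theta_1(x)=\int\Phi J\,d\zeta,\qquad \Phi=\bar f_1\big(\gamma(0),\xi(0)\big)\,\omega\big(g(x),\xi(1)\big),\qquad J=|\det\partial_\zeta\xi(1)|.\tag{3.6}$$

Here $\omega\,d\xi=8\pi\big(p_\mu p_\nu+\frac{m^2}{n-1}g_{\mu\nu}\big)d\mu$. The function $\omega$ is smooth for timelike velocities, and we cut it off outside the compact set of velocities that occur. The integrand vanishes near $\partial B_{2\rho}$, so the only boundary that matters is $\beta=0$. Differentiation under the integral shows that $\Theta_1\in\mathcal A$.

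### 3.3. Dependence on the metric

Let $g'=g+w$ be another admissible metric, and mark its quantities with a prime. Put $e=b'-b$ and $\mathbf w=(w,\partial w)$. Then $F'-F=\mathsf a\,\mathbf w$, where $\mathsf a$ is a smooth function of $(g,\partial g,w,\xi)$, and

$$e=\mathcal G\big[F(\gamma',\xi')-F(\gamma,\xi)+(\mathsf a\,\mathbf w)(\gamma',\xi')\big].\tag{3.7}$$

Let $D$ stand for any of $t\partial_u,t\partial_v,t\partial_A$, acting on $x$ at fixed $\zeta$. These are smooth vector fields in $(t,\theta,y)$. Define

$$I_l=\sum_{i\le l}t^i\int_0^1|\partial^i\mathbf w|(\gamma'(s))\,ds .$$

Fix $k\ge1$. The constants below depend on $k$, on finitely many $(t,\theta,y)$-derivatives of $t^{-2}(g-\check g)$, and on the suprema of $t^i|\partial^i\mathbf w|$ for $i\le(k+1)/2$. We claim that

$$\|D^\alpha\partial_\zeta^je\|\le CI_l\qquad\text{for }j\le1,\quad l=|\alpha|+j\le k.\tag{3.8}$$

Apply $\mathcal D=D^\alpha\partial^j_\zeta$ to (3.7). The terms containing $\mathcal De$ itself have norm $O(\epsilon)\|\mathcal De\|$ and are absorbed.

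For the other terms, use $(*)$, the mean value theorem in $b$, and the fact that all derivatives of $\gamma$ which occur are $O(t)$. Each term is then a bounded coefficient times a non-empty product of factors of two kinds: lower-order derivatives of $e$, and quantities $t^i\partial^i\mathbf w(\gamma')$ with $i\le l$. The orders of any two factors add up to at most $l+1$, so at most one factor has order larger than $(k+1)/2$. By induction on $l$, the other factors are bounded. This proves (3.8).

Applying $D^\alpha$ directly to (3.6) would produce $D^\alpha\partial_\zeta\xi(1)$, which has one derivative too many. To avoid this, let $J^i_j$ be the derivative of $J$ with respect to $\partial_{\zeta^i}\xi^j(1)$. These cofactors satisfy Piola's identity $\partial_{\zeta^i}J^i_j=0$.

In zone II, restrict the integral to $\zeta^1=\beta\ge\beta_0>0$, where the integrand is smooth. An integration by parts gives

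$$D\!\int\Phi J\,d\zeta=\int\big(J\,D\Phi-J^i_j\,\partial_{\zeta^i}\Phi\,D\xi^j(1)\big)\,d\zeta-\int_{\beta=\beta_0}\Phi\,J^1_j\,D\xi^j(1)\,d^{n-1}\eta .$$

In zone I the same holds without the boundary term.

The right-hand side contains only first derivatives of $\xi(0)$ and $\xi(1)$. After $|\alpha|-1$ further applications of $D$, only the derivatives covered by (3.8) occur, and each product has at most one factor of high order. Since $\xi'-\xi=u\dot e$, subtraction gives

$$|D^\alpha(\Theta_1'-\Theta_1)|\le C\sum_{i\le l}t^i|\partial^iw|+Cu\int I_l\,d\nu(\zeta),\qquad l=\max(|\alpha|,1)\le k.\tag{3.9}$$

Here $\nu$ is Lebesgue measure on the bounded range of $\zeta$, plus Lebesgue measure on $\beta=\beta_0$. For $\alpha=0$ the estimate follows directly from (3.6). All constants are independent of $\beta_0$, which we let tend to zero at the end.

It remains to pass to $L^2$. Fix $s>0$, $\zeta$ and $u$, and consider the map $X\mapsto(v(s),y(s))$ in zone I, or $X\mapsto(v(s)/s,y(s))$ in zone II, along $\gamma'$. We have $\|\partial_Xb'\|\le C/t$, with $C$ depending only on the data and the $C^{1,1}$ bounds. By (3.3) and (3.5), the differential of this map is therefore $\mathrm{Id}+O(u)$.

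Any two points of its domain can be joined within the domain by a segment in $y$ and a segment in $v$, so the map is injective. Consequently $x\mapsto\gamma'(s)$ is injective, with Jacobian at least $cs^2$. The value of $uv$ at $\gamma'(s)$ is at most $s$ times its value at $x$. Hence, with the left-hand side integrated over the domain of the map,

$$\|\psi\circ\gamma'(s)\|_{0,\lambda}\le Cs^{\lambda-1}\|\psi\|_{0,\lambda}\le C\|\psi\|_{0,\lambda}.\tag{3.10}$$

We collect the results.

**Proposition 3.1.** *Let $g$ and $g+w$ be admissible, and put $\Delta\Theta=\Theta[g+w]-\Theta[g]$.*

*(a) $\Theta[g]\in\mathcal A$, and $\Theta[g]=\bar\Theta$ on $N\setminus S$.*

*(b) If $w\in t^j\mathcal A$, then $\Delta\Theta\in t^j\mathcal A$. If $w=O(u^j)$ near a point of $N_1\setminus S$, then $\Delta\Theta=O(u^j)$ there.*

*(c) If $w$ is flat and $k\ge1$, then $\|\Delta\Theta\|_{k,\lambda}\le C\|w\|_{k+1,\lambda}$. The constant is independent of $\lambda$ and $\epsilon$. It depends on $w$ only through the suprema of its derivatives of order at most $k/2+2$.*

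*Proof.* Part (a) follows from (3.6), and the first claim in (b) from (3.9) with $\alpha=0$. Near $N_1\setminus S$ the function $f$ is smooth and solves $\partial_uf+\xi\cdot\partial_Xf+F\cdot\partial_\xi f=0$. A change $O(u^{j-1})$ in $F$ changes $f$ by $O(u^j)$, which gives the second claim.

For (c), write $\partial^\alpha$ as $t^{-|\alpha|}$ times a polynomial in the $D$'s with bounded coefficients. Then use (3.9), the inequality $t(s)\le t$, (3.10), and Hardy's inequality (3.2). ∎

Only the values of the metrics on $\Omega$ enter these estimates.

## 4. An approximate solution

For admissible $g$ let $\mathcal E(g)=R^{(H)}(g)-\Theta[g]\in\mathcal A$. We construct an admissible $g_*$ for which $\mathcal E(g_*)$ is flat, over a neighbourhood of $|y|\le1$. In this section we use the original coordinates.

### 4.1. The corner

Let $g$ and $g+h$ be admissible, with $h\in t^{j+2}\mathcal A$ and $j\ge0$. On $S$ we have $g^{\mu\nu}\partial_\mu\partial_\nu=2\bar g^{12}\partial_u\partial_v+\bar g^{AB}\partial_A\partial_B$. Proposition 3.1(b) therefore gives

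$$\mathcal E(g+h)-\mathcal E(g)=-\bar g^{12}(0,0,y)\,\partial_u\partial_vh\quad\bmod t^{j+1}\mathcal A.\tag{4.1}$$

Near $S$ all particles satisfy $2\delta\le dv/du\le1/2\delta$, with $\delta>0$ depending only on the data. Suppose that we have found

$$g_j=\check g+h_2+\dots+h_{j+1},\qquad\mathcal E(g_j)\in t^j\mathcal A,$$

where $h_i\in t^i\mathcal A$ is homogeneous of degree $i$, vanishes on $N$, and is polynomial on both sectors of aperture $\delta$. The induction starts with $g_0=\check g$.

A particle found in the sector $\{u\le\delta v\}$ has entered through $N_1$ and has remained in that sector. There $g_j$ coincides with a smooth metric, so $f$ and $\mathcal E(g_j)$ coincide with smooth functions. The same holds in the other sector. Thus the term $E_j$ of degree $j$ in $\mathcal E(g_j)$ is polynomial on both sectors. Define

$$h_{j+2}=\bar g_{12}(0,0,y)\int_0^u\!\!\int_0^vE_j(u',v',y)\,dv'\,du'.$$

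This is homogeneous of degree $j+2$, vanishes on $N$, and is smooth for $u,v>0$.

It is also polynomial on the sectors, so that no logarithms arise. Indeed, let $P$ be the polynomial which equals $E_j$ on $\{u\le\delta v\}$. Then $E_j-P$ is supported in $v'\le u'/\delta$. For $u\le\delta v$, homogeneity shows that its double integral has the form $c(y)u^{j+2}$. The other sector is treated in the same way.

By (4.1), the induction continues. Borel's lemma, with cut-offs in $t$, gives an admissible $g_\infty\sim\check g+\sum h_i$ with $\mathcal E(g_\infty)=O(t^\infty)$.

### 4.2. The hypersurfaces

Let $K$ be given by Lemma 2.2. The field $\partial_ug_\infty|_{N_1}$ has the same initial value as $K$, and solves the same ODE up to an error $O(v^\infty)$. Hence $K_1:=K-\partial_ug_\infty|_{N_1}=O(v^\infty)$.

Let $\chi_0$ be a cut-off equal to $1$ near $0$ and supported in $[0,1)$. Adding $u\chi_0(u/v)K_1$ to $g_\infty$ makes $\mathcal E$ vanish on $N_1$. It preserves admissibility and the property $\mathcal E=O(t^\infty)$.

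Suppose next that $\mathcal E=u^jE(v,y)+O(u^{j+1})$, with $j\ge1$ and $E=O(v^\infty)$. By Proposition 3.1(b), and since $g^{uu},g^{uA}=O(u)$, adding $u^{j+1}\chi_0(u/v)K_{j+1}(v,y)$ changes $\mathcal E$ by

$$-(j+1)u^j\big(\bar g^{12}\partial_vK_{j+1}+L_jK_{j+1}\big)+O(u^{j+1}).\tag{4.2}$$

The matrix $L_j$ depends only on $g$ and $\partial g$ on $N_1$, so it is smooth up to $S$. We cancel $E$ by solving a linear ODE with zero initial value. Its solution exists on all of $N_1$ and is $O(v^\infty)$.

We proceed in the same way on $N_2$. A Borel sum which vanishes to infinite order at $t=0$ then produces $g_*$.

The same equations show that *two admissible solutions of $\mathcal E=0$ differ by a flat tensor.* By (4.1), the lowest homogeneous term of the difference satisfies $\partial_u\partial_vh=0$ and vanishes on $N$, so it is zero. The first transverse derivatives on $N_a$ then agree by uniqueness for the ODE of Lemma 2.2, and the higher ones agree by (4.2).

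## 5. The exact solution

### 5.1. An energy inequality

Let $g$ satisfy (3.1) on $\Omega$, and let $\psi$ be flat. Then

$$\lambda\|\psi\|_{1,\lambda}\le C\|g^{\mu\nu}\partial_\mu\partial_\nu\psi\|_{0,\lambda}\qquad(\lambda\ge\lambda_0),\tag{5.1}$$

where $C$ and $\lambda_0$ depend only on $t_*$, on (3.1), and on the $C^1$ bounds for $g$ and $g^{-1}$.

To see this, let $P$ be the future-directed energy current of $\psi$ associated with the timelike field $-\nabla t$. Since $du$ and $dv$ are causal, $P(u),P(v)\ge0$. Therefore

$$P(\log uv)\ge P(t)/t_*\ge c|\partial\psi|^2,$$

and

$$\operatorname{div}\big((uv)^{-2\lambda}P\big)\le(uv)^{-2\lambda}\Big(C|g^{\mu\nu}\partial_\mu\partial_\nu\psi|\,|\partial\psi|+(C-2c\lambda)|\partial\psi|^2\Big).$$

The flux through $N$ vanishes, and the flux through the future boundary is non-negative. Integration and (3.2) give (5.1).

### 5.2. The iteration

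For $g=g_*+w$, the equation $\mathcal E(g)=0$ reads

$$-\tfrac12g^{\mu\nu}\partial_\mu\partial_\nu w=G(w)-\mathcal E(g_*),$$

where

$$G(w)=\tfrac12(g^{\mu\nu}-g_*^{\mu\nu})\partial_\mu\partial_\nu g_*-Q(x,g,\partial g)+Q(x,g_*,\partial g_*)+\Theta[g]-\Theta[g_*].$$

Let $k_0=2n+6$, and let $w$ be flat with $\|w\|_{k_0+1,\lambda}\le1$. By (3.2), $w$ is bounded in $C^2$ and $|w|\le C\min(u,v)^2$. For small $\epsilon$, therefore, (3.1) and Section 3 apply uniformly to all such metrics $g$.

Suppose that $\psi$ is flat and $-\frac12g^{\mu\nu}\partial_\mu\partial_\nu\psi=G(w)+Z$. We apply (5.1) to $\partial^\alpha\psi$ for $|\alpha|\le k$. The term $\Theta[g]-\Theta[g_*]$ is estimated by Proposition 3.1(c).

For the commutators and the other terms of $G$, use $\partial^ig_*=O(t^{1-i})$ for $i\ge1$. Each term is a product of a bounded coefficient, a power $t^{-i}$, and derivatives of $w$ and $\psi$. At most one of these derivatives has order larger than $k/2+1$, and $i$ plus the highest order is at most $k+1$. We apply Hardy's inequality to the factor of highest order and bound the others pointwise. The result is

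$$\lambda\|\psi\|_{k+1,\lambda}\le C_k\big(\|\psi\|_{k+1,\lambda}+\|w\|_{k+1,\lambda}+\|Z\|_{k,\lambda}\big).\tag{5.2}$$

The constant $C_k$ is independent of $\lambda$ and $\epsilon$. It depends on $w$ and $\psi$ only through the suprema of their derivatives of order at most $k/2+2$. For $k=k_0$ it is independent of both, by (3.2) and because the commutators are linear in $\psi$.

Let $\chi_j=\chi(2^juv)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Set $w_0=0$ and $g_j=g_*+w_j$, and solve

$$-\tfrac12g_j^{\mu\nu}\partial_\mu\partial_\nu w_{j+1}=G(w_j)-\chi_j\mathcal E(g_*).\tag{5.3}$$

The function $uv$ increases along causal curves and along the curves (3.3). By induction, the source vanishes where $uv\le2^{-j}$. The metric $g_j$ is smooth in the open lens, and the set $\{uv\ge2^{-j}\}$ meets the past of any point in a relatively compact set. So $\Omega$ is globally hyperbolic, and the linear theory [12] gives a smooth solution vanishing where $uv\le2^{-j}$. We apply (5.2) first on smaller lenses, where the norms of $w_{j+1}$ are finite, and then exhaust $\Omega$.

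Since $\mathcal E(g_*)$ is flat, we have, uniformly in $j$,

$$\|\chi_j\mathcal E(g_*)\|_{k,\lambda}\le C_{k,\lambda}\,\epsilon,\qquad\|(\chi_j-\chi_{j-1})\mathcal E(g_*)\|_{k,\lambda}\le C_{k,\lambda}2^{-j}.$$

For $\lambda\ge\max(\lambda_0,3C_k)$, inequality (5.2) gives

$$2\|w_{j+1}\|_{k+1,\lambda}\le\|w_j\|_{k+1,\lambda}+C_{k,\lambda}\,\epsilon.\tag{5.4}$$

Take $k=k_0$, fix such a $\lambda$, and then fix $\epsilon$ so small that $C_{k_0,\lambda}\epsilon\le1$. The bound $\|w_j\|_{k_0+1,\lambda}\le1$ then propagates.

For $k>k_0$ we have $k/2+2+(n+1)\le k$. By (3.2), the bounds of the previous order control $C_k$. Thus (5.4), with a larger $\lambda$ but the same $\epsilon$, bounds $w_j$ uniformly at every order.

Put $d_j=w_{j+1}-w_j$ and subtract consecutive equations (5.3). The metrics $g_j$ are now uniformly bounded in $\check g+t^2\mathcal A$. The estimates above, with $k=1$ and with $g_{j-1}$ in place of $g_*$, give

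$$\lambda\|d_j\|_{2,\lambda}\le C\big(\|d_j\|_{2,\lambda}+\|d_{j-1}\|_{2,\lambda}\big)+C_\lambda2^{-j}.$$

For large $\lambda$ the series $\sum d_j$ converges. The limit $w$ has bounded derivatives of all orders and is flat. By Proposition 3.1(c) we may pass to the limit in (5.3), and $\mathcal E(g_*+w)=0$.

If $g$ and $g+w$ are any two admissible solutions of $\mathcal E=0$, then $w$ is flat by Section 4.2. On a thin lens, (5.2) with $g$ in place of $g_*$ gives $\lambda\|w\|_{2,\lambda}\le C\|w\|_{2,\lambda}$ for all large $\lambda$. Hence $w=0$.

### 5.3. Existence and uniqueness

We can now state the main result.

**Theorem 5.1.** *Let $n\ge3$ and $m>0$. Let $(\bar g,\kappa_a,\bar f_a)$ be any data as in Section 2.1, satisfying (2.2), (2.3) and their counterparts with $1\leftrightarrow2$. Then there are a neighbourhood $\mathcal U$ of $N_1\cup N_2$ in $\mathcal M$, an admissible metric $g$ on $\mathcal U$, and a function $f\ge0$ on its future mass shell, such that:*

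1. *$f$ is constant along geodesics, is smooth off $\mathcal Z$, and equals $\bar f_a$ over $N_a\setminus S$;*
2. *the Einstein equations (2.1) hold on $\mathcal U\setminus S$;*
3. *$g=\bar g$ on $N$, $\Gamma^2_{22}=\kappa_1$ on $N_1$, and $\Gamma^1_{11}=\kappa_2$ on $N_2$.*

*In particular, $g$ is $C^{1,1}$ on $\mathcal U$ and smooth on $\mathcal U\setminus S$.*

*Any two admissible solutions with these properties are isometric near $N$. The isometry is $C^{2,1}$, is smooth off $S$, and is the identity to first order on $N$. It identifies the two distribution functions off $\mathcal Z$.*

Neither constraint can be dropped. Equation (2.2) is the component $R_{22}=T_{22}$ of the Einstein equations, and (2.3) expresses the continuity of $\Gamma^2_{22}$ at $S$.

*Proof.* *Existence.* For every chart and every $t_*$, Section 5.2 gives an admissible solution of $\mathcal E=0$ on a lens. By the uniqueness shown there, these solutions have the same germs along $N$. They therefore patch to a solution $g$ on a neighbourhood of $N$, which we shrink to a union of lenses. Define $f$ by transport of the data, and set $f=0$ on $\mathcal Z$.

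By Lemma 2.1, $H=0$ on $N$ and property 3 holds. In the interior, $g$ is smooth and $f$ is locally bounded with locally compact momentum support. The geodesic flow preserves both $f$ and the Liouville measure. Hence $\nabla^\mu T_{\mu\nu}=0$ as distributions, and so pointwise, since $T$ is smooth.

The Bianchi identity now gives a homogeneous linear system

$$g^{\mu\nu}\partial_\mu\partial_\nu H=A^\mu\partial_\mu H+BH,$$

with coefficients in $\mathcal A$. Since $H\in t\mathcal A$ and $H|_N=0$, the argument at the end of Section 4.2 shows that $H$ is flat. Then (5.1) gives $H=0$, so (2.1) holds.

*Uniqueness.* Let $(g,f)$ be any admissible solution. By the second case of Lemma 2.1, its gauge vector $H$ vanishes on $N$. A map $\Psi$ takes $g$ to the gauge $H=0$ if

$$\Box_g\Psi^\lambda+g^{\alpha\beta}\hat\Gamma^\lambda_{\mu\nu}(\Psi)\,\partial_\alpha\Psi^\mu\partial_\beta\Psi^\nu+\mathring W^\lambda(\Psi)=0 .$$

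For $\Psi=x+\psi$ this reads

$$g^{\mu\nu}\partial_\mu\partial_\nu\psi=H+\tilde Q(x,\psi,\partial\psi),\qquad\tilde Q(x,0,0)=0,$$

where $H\in t\mathcal A$, and $H$ and the coefficients are sectorial. We solve it with $\psi|_N=0$ by the three steps used for the metric. There is now no non-local term.

The recursion of Section 4.1 gives a sectorial expansion which starts at degree three. In Section 4.2, the only non-linear ODE is the first one. It has the global solution $\partial_u\psi|_{N_1}=0$, because $H|_{N_1}=0$, and likewise on $N_2$. The iteration of Section 5.2, with a fixed principal part, removes the flat error. The local solutions are unique and patch as before.

Thus $\psi$ is a sectorial element of $t^3\mathcal A$ which vanishes on $N$ together with its first derivatives. So $\Psi$ is a $C^{2,1}$ diffeomorphism near $N$, and is also a smooth diffeomorphism in the coordinates $(t,\theta,y)$. It follows that $\Psi_*g$ is admissible, has the same data, and solves $\mathcal E=0$. By Section 5.2 it agrees near $N$ with the solution constructed above. ∎

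## 6. Regularity at the corner

### 6.1. Optimality

By (2.1), the scalar curvature equals $\frac{16\pi m^2}{n-1}\int f\,d\mu$. If $\int\bar f_1\,d\mu\ne\int\bar f_2\,d\mu$ at a point of $S$, it has different limits along $N_1$ and $N_2$. No metric which is $C^2$ up to $S$ can then solve the problem, in any gauge.

Continuity of the data does not restore smoothness. Suppose that the expansions have no zeros, and that $\bar f_1=\bar f_2\not\equiv0$ over a point of $S$. Replace $\bar f_1$ by $e^{cv}\bar f_1$ and adjust $\kappa_1$, which leaves (2.3) intact. For a $C^3$ metric, $\nabla_\mu T^{\mu2}$ at that point is determined by the data, and it changes by $c\,\bar T^{22}$, where $\bar T^{22}>0$. So, for all but at most one value of $c$, the Bianchi identity excludes a $C^3$ solution.

### 6.2. Smooth solutions

The fields $\bar g$, $\mathring W$ and $\bar f_1$ determine a unique formal solution $(\mathbf g,\mathbf f)$ of the reduced equations in powers of $(u,v)$, with $\mathbf g=\bar g$ on $N$ and $\mathbf f=\bar f_1$ on $N_1$. Indeed, the Vlasov equation gives the term of degree $j$ of $\mathbf f$ from its earlier terms and those of $\mathbf g$ up to degree $j$. The reduced Einstein equations then give the term of degree $j+2$ of $\mathbf g$.

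Call the data *compatible* if $\mathbf f|_{v=0}$ is the Taylor series of $\bar f_2$ at $S$. The first two of these conditions are $\bar f_1=\bar f_2$ on $S$ and the Vlasov equation on $S$.

**Proposition 6.1.** *For compatible data, the solution constructed in Theorem 5.1 is smooth on $\mathcal U$, after $f$ is extended by continuity to $\mathcal Z$. For all other data, there is no smooth solution $(g,f)$ near $S$ in any gauge.*

*Proof.* Let $(g,f)$ be a smooth solution. All homogeneous terms of the map $\Psi$ in the last proof are then polynomials, so $\Psi$ is smooth. The Taylor series of the transformed solution must be $(\mathbf g,\mathbf f)$, so the data are compatible.

Conversely, suppose that the data are compatible. Let $g_0$ be a smooth metric which equals $\bar g$ on $N$ and has Taylor series $\mathbf g$. Extend $g_0$ and $\bar f_1$ smoothly past $S$, and let $f_0$ solve the Vlasov equation of $g_0$ with these data on $\{u=0\}$. Then $f_0$ is smooth and has Taylor series $\mathbf f$.

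Compare $f_0$ with the distribution function which $g_0$ defines from both $\bar f_1$ and $\bar f_2$. The difference vanishes on geodesics entering through $N_1$. On the others it is the transport of $\bar f_2-f_0|_{N_2}$, which vanishes to infinite order at $S$. Hence this distribution function is also smooth, with Taylor series $\mathbf f$, and $\mathcal E(g_0)=O(t^\infty)$.

By (4.1), $g-g_0=O(t^\infty)$, so $g$ is smooth. Repeating the argument with $g_0=g$ shows that $f$ is smooth. ∎

## Appendix. The first transport equation

We prove Lemma 2.2. The mechanism is the weak null structure of the wave-gauge equations found by Lindblad and Rodnianski [13].

Let $\mathsf n=du$ and $L=\nabla u$. On $N_1$,

$$H_\lambda=K_{\lambda\mu}L^\mu-\tfrac12\mathsf n_\lambda\operatorname{tr}K+\text{terms given by the data}.$$

The linear part is surjective. Its kernel consists of the tensors $K'$ with $K'_{22}=K'_{2A}=0$ and $\bar g^{AB}K'_{AB}=0$. Choose a smooth $K_0$ on all of $N_1$ for which $H=0$. By Lemma 2.1, the maximal solution of the ODE has the form $K=K_0+K'$, with $K'$ in the kernel.

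The terms quadratic in $K'$ are found by inserting $\partial_\mu g_{\alpha\beta}=\mathsf n_\mu K'_{\alpha\beta}$, with vanishing second derivatives, a constant target metric and $\mathring W=0$. Using $K'_{\lambda\mu}L^\mu=\frac12\mathsf n_\lambda\operatorname{tr}K'$ and $g(L,L)=0$, one obtains

$$R_{\alpha\beta}=\tfrac14\mathsf q\,\mathsf n_\alpha\mathsf n_\beta,\qquad\partial_{(\alpha}H_{\beta)}=\tfrac12\mathsf q\,\mathsf n_\alpha\mathsf n_\beta,$$

where

$$\mathsf q=K'_{\mu\nu}K'^{\mu\nu}-\tfrac12(\operatorname{tr}K')^2=\bar g^{AC}\bar g^{BD}K'_{AB}K'_{CD}.$$

Thus the only quadratic term occurs in the $11$ component of the ODE, and it involves only $K'_{AB}$.

Next, the maps $x\mapsto x+\frac12u^2Y(v,y)$ are the identity to first order on $N_1$. They leave $\bar g$ and the Ricci tensor on $N_1$ unchanged, and add $2\mathsf n_{(\alpha}Y_{\beta)}$ to $K_{\alpha\beta}$. This changes $K_{1\mu}$ arbitrarily, while preserving the other components of $K$ and $H|_{N_1}$. Since $R^{(H)}_{AB}=R_{AB}$ when $H|_{N_1}=0$, the $AB$ components of the ODE do not involve $K'_{1\mu}$.

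Hence $K'_{AB}$ solves a closed linear system. Once it is known, $K'_{1\mu}$ also solves a linear system. The coefficients are smooth on all of $N_1$, so the solution is global. ∎
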